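\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Beyond the rate $n^{-1/4}$]
{Beyond the rate $n^{-1/4}$ for degenerate Bellman equations
and in Peng's central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For degenerate problems with Lipschitz data, the known error estimates
in Peng's central limit theorem and for the standard monotone
approximations of Bellman equations stop at $n^{-1/4}=h^{1/2}$. We go
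past this rate in all dimensions. For Lipschitz coefficients, the upwind
finite-difference scheme has error $O(h\sqrt{\ln(1/h)})$ if the drift is
dominated by the diffusion coefficient. The error is $O(h^{1/(2-\gamma)})$
if the drift is dominated by the power $\gamma<1$ of that coefficient.
These exponents are sharp. With no structural condition, the
semi-Lagrangian scheme and Peng's theorem for bounded symmetric summands
have error $O(n^{-2/5})$. For mixtures of finitely many symmetric laws,
Peng's theorem holds with the optimal rate $n^{-1/2}$.
\end{abstract}

\maketitle

\section{Introduction and the main results}

For $n=1,2,\dots$ put $\tau=1/n$, $h=n^{-1/2}$, and
$T_n=\{0,1/n,\dots,1\}$. Let $A$ be a nonempty set of controls. Given
random vectors $Z_n^\alpha(t,x)$ in $\bR^d$ and functions
$f^\alpha(t,x)$ and $\phi(x)$, define $v_n$ on $T_n\times\bR^d$ by
$v_n(1,x)=\phi(x)$ and
\begin{equation}\label{scheme}
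v_n(t,x)=\sup_{\alpha\in A}
\big[Ev_n\big(t+\tau,x+Z_n^\alpha(t,x)\big)+\tau f^\alpha(t,x)\big].
\end{equation}
We study the convergence of $v_n$ to the viscosity solution $v$ of
\begin{equation}\label{bellman}
\partial_tv+\sup_{\alpha\in A}
\big[\tr(a^\alpha D^2v)+b^\alpha\cdot Dv+f^\alpha\big]=0,
\qquad v(1,x)=\phi(x).
\end{equation}
The matrices $a^\alpha\ge0$ may degenerate in any way.

Peng's central limit theorem concerns the case in which $A$ is a family
$\Theta$ of centered random vectors and
\begin{equation}\label{peng}
Z_n^\xi=\xi/\sqrt n,\qquad a^\xi=\tfrac12E\xi\xi^*,\qquad
b^\xi=0,\qquad f^\xi=0.
\end{equation}
It says that $v_n\to v$ if $\sup_\Theta E|\xi|^{2+q}<\infty$ for some
$q>0$ and $\phi$ is continuous with at most linear growth
(see \cite{Pe08,Pe19}).

Fix $K\ge1$. A function $g$ on $\bR\times\bR^d$ will be called
\emph{admissible} if
$$
|g|\le K,\qquad |g(t,x)-g(s,y)|\le K(|t-s|^{1/2}+|x-y|).
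$$
In the first two theorems the $f^\alpha$ are admissible, and $\phi$ is
bounded and has Lipschitz constant at most $K$.

We begin with the explicit upwind finite-difference scheme. Let
$l_k=-l_{-k}$, $k=\pm1,\dots,\pm m$, be nonzero vectors. Let
$\sigma_k^\alpha=\sigma_{-k}^\alpha\ge0$ and $b_k^\alpha\ge0$ be
admissible, and set
$$
a^\alpha=\tfrac12\sum_k(\sigma^\alpha_k)^2\,l_kl_k^*,\qquad
b^\alpha=\sum_kb_k^\alpha l_k.
$$
We impose the stability condition $\sum_k(\sigma_k^\alpha)^2\le1/4$,
which can always be met by lengthening the $l_k$. For $n\ge(8mK)^2$ let
\begin{equation}\label{fd}
Z_n^\alpha=hl_k\quad\text{with probability}\quad
\pi_k^\alpha=(\sigma_k^\alpha)^2+hb_k^\alpha,
\end{equation}
and let $Z_n^\alpha=0$ with the remaining probability, which is at
least $1/2$.

\begin{theorem}\label{thm fd}
Suppose that $b_k^\alpha\le K(\sigma_k^\alpha)^\gamma$ for all
$k,\alpha$ and some $\gamma\in[0,1]$, where $0^0=1$. Then for the scheme
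\eqref{fd}
$$
|v-v_n|\le N\big(h^{1/(2-\gamma)}+h\sqrt{\ln n}\,\big)
\quad\text{on }T_n\times\bR^d,
$$
with $N$ depending only on $d$, $K$, and the vectors $l_k$.
\end{theorem}

For $\gamma=0$ the assumption is void and the order is the familiar
$1/2$. If there is no drift, or if $b_k^\alpha\le K\sigma_k^\alpha$, the
scheme is of first order up to the factor $\sqrt{\ln n}$. For each
$\gamma$ the exponent $1/(2-\gamma)$ is best possible
(Section \ref{sec sharp}).

The second theorem needs neither fixed directions nor a condition on the
drift. Let $\xi^\alpha$ be centered random vectors in $\bR^{d_1}$ with
$|\xi^\alpha|\le K$. Let $\sigma^\alpha$ and $b^\alpha$ be admissible,
with values in the $d\times d_1$ matrices and in $\bR^d$. Consider the
semi-Lagrangian scheme
\begin{equation}\label{sl}
Z_n^\alpha=h\sigma^\alpha\xi^\alpha+\tau b^\alpha,\qquad
a^\alpha=\tfrac12E(\sigma^\alpha\xi^\alpha)(\sigma^\alpha\xi^\alpha)^*.
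\end{equation}

\begin{theorem}\label{thm sl}
For the scheme \eqref{sl} we have $|v-v_n|\le Nn^{-1/3}$ on
$T_n\times\bR^d$. If all third moments
$E\xi^\alpha_i\xi^\alpha_j\xi^\alpha_k$ vanish, then
$$
|v-v_n|\le Nn^{-2/5}.
$$
Here $N$ depends only on $d$, $d_1$, and $K$. In particular, these rates
hold in Peng's theorem for every uniformly bounded family $\Theta$.
\end{theorem}

The third theorem gives the classical Berry--Esseen exponents in Peng's
theorem. Fix $\beta\in(0,1]$, $q\in(0,2]$, and centered random vectors
$\xi_1,\dots,\xi_m$ in $\bR^d$ such that, for each $k$,
\begin{equation}\label{moments}
E|\xi_k|^{2+q}<\infty,\quad
\text{and all third moments of $\xi_k$ vanish if $q>1$.}
\end{equation}

\begin{theorem}\label{thm clt}
In the case \eqref{peng}, suppose that the law of every $\xi\in\Theta$
is a convex combination of the laws of $\xi_1,\dots,\xi_m$, and that
$|\phi(x)-\phi(y)|\le|x-y|^\beta$. Then on $T_n\times\bR^d$
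$$
|v-v_n|\le
\begin{cases}
Nn^{-\min(\beta,q)/2},& q\ne\beta,\\
Nn^{-\beta/2}\ln(n+1),& q=\beta,
\end{cases}
$$
with $N$ depending only on $d$, $\beta$, $q$, and the laws of the
$\xi_k$.
\end{theorem}

This covers every finite family with the required moments. It also
covers every family taking values in a fixed finite set, because the
centered laws on such a set form a polytope, as do those among them with
zero third moments. For Lipschitz $\phi$ the rate is $n^{-1/2}\ln n$ if
$q=1$ and $n^{-1/2}$ if $q>1$.

\begin{remark}
Our starting point is the paper \cite{Kr20} of N.V.~Krylov. Allowing
degeneracy, he obtained the rate $n^{-\beta^2/(4+2\beta)}$ in Peng's
theorem under moments of order $2+\beta$. For Lipschitz $\phi$, bounded
fourth moments, and zero third moments, he obtained $n^{-1/4}$.
S.~Huang and G.~Liang \cite{HL} proved $n^{-\beta/6}$ in $\bR^d$ under
third moments. Nondegenerate problems are treated in \cite{So20,FPSS},
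and Y.~Song \cite{So26} recently reached $n^{-1/2}\ln n$ for $d=1$ and
positive lower variance. His proof uses the Lipschitz continuity of
$D^2v$, whereas here $v$ need not be differentiable.

Error estimates for degenerate Bellman equations go back to
\cite{Kr97,Kr00}. For the implicit version of \eqref{fd} with Lipschitz
coefficients, the bound $\tau^{1/4}+h^{1/2}$ is proved in \cite{Kr05};
see also \cite{DK06,DK07}, and \cite{BJ07} for general monotone schemes.
For schemes of the type \eqref{sl}, studied in \cite{CF,DJ}, the known
order in $\tau$ is $1/4$ (see \cite{BJ02,PR}). J.~Zhang \cite{Zh}
obtained first order for a specially weighted scheme for linear
degenerate ordinary differential equations.
\end{remark}

\begin{remark}
The method of \cite{Kr97,Kr00,Kr20} mollifies a supersolution at a scale
$\eps$ and estimates the consistency error in the supremum norm. This
leads to $\eps+h^2\eps^{-3}$, and hence to $h^{1/2}$. We keep Krylov's
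mollification and shaking of coefficients, and then apply an operation
that is monotone and \emph{concave}. Jensen's inequality for this
operation has a gap, and we design the operation so that the gap pays
for the consistency error.

Three convex functionals are used for this purpose. The first is the
square of the gradient, as in Bernstein's method. The second is a
spectral function of the Hessian. The third is a Littlewood--Paley
seminorm along the subspaces in which the walk moves. The discrete
gradient estimate in Section \ref{sec shake} adapts an argument of
\cite{Kr05}.
\end{remark}

The functionals are constructed in Section \ref{sec aux}, and Section
\ref{sec comp} explains how they are used. The theorems are proved in
Sections \ref{sec clt}--\ref{sec proofs}. The letter $N$ stands for
constants that may change from line to line and depend only on the
quantities listed in the theorem under consideration.

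\section{Auxiliary estimates}\label{sec aux}

Let $h\le\eps<1$ and $h'=h/\sqrt2$. Denote by $\cB$ the set of functions
on $\bR^d$ (scalar, vector, or matrix valued) of at most linear growth
whose Fourier transform is supported in $\{|\theta|\le1/\eps\}$. For a
fixed constant $L$, let $\cU$ be the set of real $u\in\cB$ with
$|u(x)-u(y)|\le L|x-y|^\beta$. In this section $N$ may also depend on
$L$ and on the constant $N_0$ appearing below.

An \emph{averaging operator with step $Z$} is an operator
$Tu(x)=Eu(x+Z)$, where $E|Z|^2<\infty$. It maps $\cU$ into itself.

A \emph{corrector} is a map $\Phi$ from $\cU$ to the continuous
functions on $\bR^d$ such that $\Phi(0)=0$ and $\Phi(u+c)=\Phi(u)$ for
constants $c$. We say that it is \emph{dominated} by a measure
$\omega\ge0$ if
$$
|\Phi(u)-\Phi(u')|\le\omega*|u-u'|,\qquad u,u'\in\cU.
$$
Its \emph{Jensen gap} is the function
$$
J_T\Phi(u)=T\Phi(u)-\Phi(Tu).
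$$
For operators $B,C$, the consistency error will be measured by
$$
\cE_{B,C}(u)=|(B-2C)u|+|B^2u|+|C^2u|.
$$

Let $\zeta$ be the probability density proportional to
$(1+|y|/\eps)^{-d-3}$, and write $D_z=z\cdot D$. Note that
$\int|y|^2\zeta\,dy\le N\eps^2$, that $\zeta*\zeta\le N\zeta$, and that
$\zeta(\cdot+z)\le N\zeta$ for $|z|\le N_0\eps$.

\begin{lemma}\label{lem band}
Let $g\in\cB$ and $|z|,|z'|\le N_0h$.

(a) For $j=0,1,2$ we have $\eps^j|D^jg(x+z)|\le N\zeta*|g|(x)$.

(b) If $\eps/h$ is large enough, then for $j=1,2$
$$
\zeta*|D_{z-z'}g|^j\le4\,\zeta*|g(\cdot+z)-g(\cdot+z')|^j.
$$
\end{lemma}

\begin{proof}
The function $g$ equals its convolution with a fixed Schwartz function
rescaled to size $\eps$. This gives (a).

Put $G=D_{z-z'}g\in\cB$. The difference $g(x+z)-g(x+z')$ is the mean of
$G$ over the segment from $x+z'$ to $x+z$. By (a), it differs from
$G(x)$ by at most $N(h/\eps)\,\zeta*|G|(x)$. Also
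$\zeta*(\zeta*|G|)^j\le N\zeta*|G|^j$. Hence (b) follows from
Minkowski's inequality.
\end{proof}

In particular, $|D^2u|\le N/\eps$ for $u\in\cU$ if $\beta=1$.

\begin{lemma}\label{lem local}
Let $\beta=1$ and let $\eps/h$ be large enough. There are correctors
$\Phi_1,\Phi_2$, dominated by $N\zeta$ and having nonnegative Jensen
gaps, with the following properties. Let $T$ have step $Z$, where
$|Z|\le N_0h$, let $Z'$ be an independent copy of $Z$, and let
$u\in\cU$. Then
\begin{equation}\label{gap1}
\eps\,E\,\zeta*|D^2u\,(Z-Z')|^2\le8J_T\Phi_1(u).
\end{equation}
For any random vector $e$ with $|e|\le N_0$, which may depend on $Z,Z'$,
\begin{equation}\label{gap2}
\big(\eps\,E\,\zeta*|D^3u[Z-Z',e,e]|\big)^2
\le N\,J_T\Phi_2(u)\,\big(1+E\,\zeta*|D^2u\,e|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
For a symmetric matrix $\Gamma$ with eigenvalues $\lambda_i$, let
$$
\Psi(\Gamma)=\sum_i\int_0^{\lambda_i}\arctan s\,ds.
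$$
This function is smooth and Lipschitz continuous. Set
$$
\Phi_1(u)=\eps\,\zeta*|Du|^2,\qquad \Phi_2(u)=\eps^2\,\zeta*\Psi(D^2u).
$$
Both are dominated by $N\zeta$, by Lemma \ref{lem band}(a) applied to
$u-u'$. Since
$$
J_T\Phi_1(u)=(\eps/2)\,E\,\zeta*|Du(\cdot+Z)-Du(\cdot+Z')|^2,
$$
Lemma \ref{lem band}(b) gives \eqref{gap1}.

By the Daletskii--Krein formula \cite[Section V.3]{Bh}, in an eigenbasis
of $\Gamma$ and for symmetric $H$,
$$
D^2\Psi(\Gamma)[H,H]
=\sum_{i,j}\frac{\arctan\lambda_i-\arctan\lambda_j}{\lambda_i-\lambda_j}
H_{ij}^2\ge\sum_{i,j}\frac{H_{ij}^2}{1+\lambda_i^2+\lambda_j^2},
$$
where the quotient is a derivative if $\lambda_i=\lambda_j$. Thus $\Psi$
is convex, and by the Cauchy--Schwarz inequality
$$
(He\cdot e)^2\le D^2\Psi(\Gamma)[H,H]\,\big(|e|^4+2|e|^2|\Gamma e|^2\big).
$$
Take $\Gamma_1=D^2u(\cdot+Z)$, $\Gamma_2=D^2u(\cdot+Z')$, and
$H=\Gamma_1-\Gamma_2$. The quantity
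$$
I=\tfrac12\Psi(\Gamma_1)+\tfrac12\Psi(\Gamma_2)
-\Psi\big(\tfrac12(\Gamma_1+\Gamma_2)\big)
$$
equals $\frac18D^2\Psi(\Gamma)[H,H]$ for some $\Gamma$ on the segment
between $\Gamma_1$ and $\Gamma_2$. Therefore
$$
|He\cdot e|\le NI^{1/2}\big(1+|\Gamma_1e|^2+|\Gamma_2e|^2\big)^{1/2}.
$$
Convolve with $\zeta$ and take expectations. On the left use Lemma
\ref{lem band}(b) with $g=D^2u\,e\cdot e$. On the right use the
Cauchy--Schwarz inequality. Since
$\eps^2E\,\zeta*I\le J_T\Phi_2(u)$ by Jensen's inequality, we obtain
\eqref{gap2}.
\end{proof}

The third corrector involves all scales between $\eps$ and $1$. For a
complex measure $\nu$ put
$$
\|\nu\|_\ell=\int(1+|y|/\ell)^2\,|\nu|(dy),
$$
so that $\|\nu*\nu'\|_\ell\le\|\nu\|_\ell\|\nu'\|_\ell$.

Given a subspace $V\ne\{0\}$, we regard integrable functions $\varphi$ on
$V$ as measures on $\bR^d$, and we write
$\varphi_\ell=\ell^{-\dim V}\varphi(\cdot/\ell)$. Fix a real Schwartz
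function $\chi$ on $V$ with $\hat\chi=1$ for $|\theta|\le3/2$ and
$\hat\chi=0$ for $|\theta|\ge2$. Put $\psi=\chi-\chi_2$. Then $\hat\psi$
is supported in $\{3/4\le|\theta|\le2\}$.

If $\varphi$ is a Schwartz function on $V$, $z\in V$, $i\in\{2,3,4\}$,
and $\max(2,i-1)\le p\le i$, then
\begin{equation}\label{taylor}
\Big\|\varphi(\cdot+z)-\sum_{j<i}D_z^j\varphi/j!\Big\|_1
\le N(\varphi)|z|^p.
\end{equation}
For $|z|\le1$ this is Taylor's formula, and for $|z|>1$ one estimates
each term separately.

\begin{lemma}\label{lem one}
Let $\xi$ be centered with $E|\xi|^2<\infty$, and let $V\ne\{0\}$ be the
span of its support. There are a constant $N$ and a finite decomposition
$\psi=\sum_i\psi^i$ into Schwartz functions with
$\operatorname{supp}\hat\psi^i\subset\operatorname{supp}\hat\psi$ such
that the following holds. Let $0<s\le\ell/N$ and let $T$ have step
$s\xi$. Then for each $i$ there is a measure $\rho\ge0$ with
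$\|\rho\|_\ell\le N$ such that
$$
(s/\ell)^2|g|\le\rho*\big(T|g|-|Tg|\big)
\quad\text{for all }g=\psi^i_\ell*u,\ u\in\cU.
$$
\end{lemma}

\begin{proof}
Let $a=\frac12E\xi\xi^*$. Choose $c>0$ so that
$a\theta\cdot\theta\ge4c$ for $\theta\in V$ with $|\theta|\ge3/4$. Take a
small $\eta>0$. By a partition of unity, decompose $\psi$ so that each
$\hat\psi^i$ is supported in a ball of radius $\eta$ centered in
$\operatorname{supp}\hat\psi$. Fix $i$, call the center $\theta_0$, and
put
$$
\varphi(y)=e^{\sqrt{-1}\,\theta_0\cdot y}\chi_{1/\eta}(y),\qquad
c_0=a\theta_0\cdot\theta_0\ge4c.
$$
The function $g$ is bounded and satisfies $g=\varphi_\ell*g$. We use
nothing else about $g$, so by scaling we may take $\ell=1$.

Set $\kappa=s^{-2}(T-1)\varphi+c_0\varphi$. As $s\to0$, this function
converges in $L_1(V)$ to $\tr(aD^2\varphi)+c_0\varphi$. The $L_1$ norm
of the limit is $O(\eta)$, because each of its terms contains a
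derivative of $\chi_{1/\eta}$.

Next, the function $\rho^0(y)=(1+\eta^2|y|^2)^{-d-2}$ on $V$ satisfies
$$
\rho^0(y+z)\ge\rho^0(y)+D_z\rho^0(y)-N(d)\eta^2|z|^2\rho^0(y).
$$
Indeed, for $\eta|z|\le1$ this follows from Taylor's formula, and for
$\eta|z|>1$ the right-hand side is negative if $N(d)$ is large.

Hence we can fix $\eta$ so that, for all small $s$,
$$
\int_V|\kappa|\,dy\le c,\qquad (T-1)\rho^0\ge-cs^2\rho^0,\qquad
s^2c_0\le1.
$$
Also $\|\kappa\|_1\le N$ by \eqref{taylor}. From
$Tg=(1-s^2c_0)g+s^2\kappa*g$ we get
\begin{equation}\label{onegap}
T|g|-|Tg|\ge(T-1)|g|+s^2\big(4c|g|-|\kappa|*|g|\big).
\end{equation}

Define $\rho=\rho^0*\sum_{j\ge0}(|\kappa|/2c)^{*j}$. The $j$th term of
the series has mass at most $2^{-j}$ and second moment at most
$Nj^22^{-j}$, so $\|\rho\|_1\le N$. Moreover,
$$
(T-1)\rho\ge-cs^2\rho,\qquad |\kappa|*\rho\le2c\rho,\qquad
\rho\ge\rho^0\ge|\varphi|/N.
$$
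Convolving \eqref{onegap} with $\rho$ therefore gives
$$
\rho*(T|g|-|Tg|)\ge cs^2\rho*|g|\ge s^2|\varphi|*|g|/N\ge s^2|g|/N.
$$
It remains to multiply $\rho$ by a constant.
\end{proof}

Let $\Sigma=\{2^j\eps:j=0,1,\dots\}\cap(0,1)$.

\begin{lemma}\label{lem LP}
Assume \eqref{moments}. Let $1+B_k$ and $1+C_k$ be the averaging
operators with steps $h\xi_k$ and $h'\xi_k$. If $\eps/h$ is large enough,
there are a corrector $\Phi_3$ and a measure
\begin{equation}\label{omega3}
\omega_3=\sum_{\ell\in\Sigma}\omega^\ell,\qquad
\omega^\ell\ge0,\qquad \|\omega^\ell\|_\ell\le N(h/\ell)^q,
\end{equation}
with the following properties.

(a) $\Phi_3$ is dominated by $\omega_3$, and $|B_kg|\le\omega_3*|g|$ for
$g\in\cB$.

(b) Let $p_k\ge0$, $\sum p_k\le1$, $B=\sum p_kB_k$, and $C=\sum p_kC_k$.
Let $T$ be an averaging operator such that $T-\sum p_k(1+B_k)$ or
$T-\sum p_k(1+C_k)$ preserves nonnegativity. Then
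$$
\cE_{B,C}(u)\le J_T\Phi_3(u)+N\tau h^q,\qquad u\in\cU.
$$
\end{lemma}

\begin{proof}
Let $\cD$ run through the operators $B_jB_k$, $C_jC_k$, and $B_k-2C_k$;
in the last case put $j=k$. With $p_\cD=\min(p_j,p_k)$ we have
$\cE_{B,C}(u)\le\sum_\cD p_\cD|\cD u|$.

Attach to $\cD$ a vector $\xi$ whose law is the half-sum of the laws of
$\xi_j$ and $\xi_k$, and let $V$ be the span of its support. If
$V=\{0\}$, then $\cD=0$ and we discard it. Otherwise take $\chi$ and
$\psi^i$ as in Lemma \ref{lem one}.

By \eqref{taylor} and scaling, for $\ell\ge h$,
$$
\|B_k\chi_\ell\|_\ell+\|C_k\chi_\ell\|_\ell\le N(h/\ell)^2,\qquad
\|(B_k-2C_k)\chi_\ell\|_\ell\le N(h/\ell)^{2+q},
$$
and likewise with $j$ in place of $k$. In the second estimate we took
$p=2+q$. There the Taylor terms of order at most two cancel, and those
of order three vanish if $q>1$. Since
$\chi_\ell=\chi_\ell*\chi_{\ell/2}$, we conclude that in all cases
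\begin{equation}\label{Dchi}
\|\cD\chi_\ell\|_\ell\le N(h/\ell)^{2+q}.
\end{equation}

For $u\in\cU$ and a suitable $\ell_0\in[1,2)$,
$$
u=\chi_\eps*u=\chi_{\ell_0}*u+\sum_{\ell\in\Sigma}\sum_ig^i_\ell,
\qquad g^i_\ell=\psi^i_\ell*u=\chi_{\ell/2}*g^i_\ell.
$$
The kernel $\cD\chi_{\ell_0}$ has integral zero. So \eqref{Dchi} and the
H\"older continuity of $u$ give
\begin{equation}\label{Du}
|\cD u|\le Nh^{2+q}+\sum_{\ell,i}|\cD\chi_{\ell/2}|*|g^i_\ell|.
\end{equation}

With the measures $\rho=\rho(\cD,s,\ell,i)$ of Lemma \ref{lem one},
define
$$
\Phi_3(u)=\sum_\cD\sum_{s\in\{h,h'\}}\sum_{\ell,i}
(\ell/s)^2\,|\cD\chi_{\ell/2}|*\rho*|\psi^i_\ell*u|.
$$
This corrector is dominated by the measure obtained on replacing
$|\psi^i_\ell*u|$ with $|\psi^i_\ell|$. By \eqref{Dchi}, that measure has
the form \eqref{omega3}. We add to it the measures $|B_k\chi_\eps|$,
and (a) follows.

To prove (b), let $s=h$ or $s=h'$ according to which assumption on $T$
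holds. Let $T_\cD$ have step $s\xi$. Then $T-p_\cD T_\cD$ preserves
nonnegativity, so
$$
T|g|-|Tg|\ge p_\cD\big(T_\cD|g|-|T_\cD g|\big).
$$
Lemma \ref{lem one} now yields
$$
p_\cD|g^i_\ell|\le(\ell/s)^2\rho*\big(T|g^i_\ell|-|Tg^i_\ell|\big).
$$
Multiply \eqref{Du} by $p_\cD$, insert this bound, and sum over $\cD$.
Every term of $\Phi_3$ has a nonnegative Jensen gap, so we obtain (b).
\end{proof}

\section{Comparing $v_n$ with $v_{2n}$}\label{sec comp}

For fixed $(\alpha,s,x_0)$, let $P$ and $S$ be the averaging operators
with steps $Z_n^\alpha(s,x_0)$ and $Z_{2n}^\alpha(s,x_0)$. Put $B=P-1$
and $C=S-1$. We say that these operators are \emph{frozen} at
$(\alpha,s,x_0)$. They commute with convolutions.

\begin{proposition}\label{prop}
Let $r,r'\ge0$ satisfy $r'E|Z_{2n}^\alpha|^2\le r$ everywhere, and put
$R(y)=r+r'|y|^2$. Assume the following.

(A) For $j=n$ and for $j=2n$ there is a function $u$ on
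$T_j\times\bR^d$ such that $u(t,\cdot)\in\cU$, $|u-v_j|\le r$, and
$$
u(t,x)\ge Eu\big(t+1/j,x+Z_j^\alpha(s,x_0)\big)
+\big[f^\alpha(s,x_0)-R(x-x_0)\big]/j
$$
for all $\alpha,x,x_0$, all $t\in T_j\setminus\{1\}$, and $|s-t|\le1/j$.

(B) There is a corrector $\Phi$ dominated by a measure $\omega$ of mass
at most $1/16$ and with finite second moment. For all frozen operators,
all $g\in\cB$, $u\in\cU$, and $T\in\{P,S\}$,
$$
|Bg|\le\omega*|g|,\qquad \cE_{B,C}(u)\le J_T\Phi(u)+\tau r.
$$

Then on $T_n\times\bR^d$, with an absolute constant $N$,
\begin{equation}\label{dyadic}
|v_n-v_{2n}|\le N\Big(r+L\int|y|^\beta\,\omega(dy)
+r'\int|y|^2\,\omega(dy)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the probability measure proportional to
$\sum_{i\ge0}(8\omega)^{*i}$. Then $\Lambda*\omega\le\Lambda/8$. As
$8\omega$ has mass at most $1/2$, the moments of $\Lambda$ of orders
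$\beta$ and $2$ are at most $N$ times those of $\omega$. Define
$$
\cR u=\Lambda*\big(u-2\Phi(u)\big),\qquad \bar R=\int R\,d\Lambda.
$$
Comparing $u$ with the constant $u(x)$, we see that
$|\Phi(u)(x)|\le L\int|y|^\beta\,\omega(dy)$. Hence both $|\cR u-u|$ and
$\bar R$ are bounded by the right-hand side of \eqref{dyadic}.

\emph{Step 1. An inequality for one time step.}
Freeze the operators at $(\alpha,s,x_0)$ and write
$\langle g\rangle=\Lambda*g(x_0)$. Let $u,u'\in\cU$, $T\in\{P,S\}$,
$c\in\bR$, and $G=u'-Tu-c$. Suppose that some function $F\in\cB$
satisfies
\begin{equation}\label{cond}
F\ge-2\tau R(\cdot-x_0),\qquad
\langle|G-F|\rangle\le\tfrac12\langle|F|\rangle
+\langle\cE_{B,C}(u)\rangle.
\end{equation}
We claim that
\begin{equation}\label{step}
\cR u'(x_0)-T\cR u(x_0)-c\ge-6\tau\bar R.
\end{equation}
Indeed, the left-hand side equals
$$
\langle G\rangle-2\langle\Phi(u')-\Phi(Tu+c)\rangle
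+2\langle J_T\Phi(u)\rangle.
$$
By (B) and $\Lambda*\omega\le\Lambda/8$, this is at least
$$
\langle G\rangle-\tfrac14\langle|G|\rangle
+2\langle\cE_{B,C}(u)\rangle-2\tau r.
$$
Replacing $G$ with $F$ here costs at most $\frac54\langle|G-F|\rangle$.
So \eqref{cond} gives the lower bound
$$
\langle F\rangle-\tfrac78\langle|F|\rangle-2\tau r
\ge-2\langle F^-\rangle-2\tau r\ge-6\tau\bar R.
$$

\emph{Step 2. The upper bound for $v_n-v_{2n}$.}
Take $u$ from (A) with $j=2n$. Let $t\in T_n\setminus\{1\}$, freeze at
$(\alpha,t,x_0)$, and put $f=f^\alpha(t,x_0)$. Since $SR\le3R$, two
applications of (A) give
$$
F:=u(t)-S^2u(t+\tau)-\tau f\ge-2\tau R(\cdot-x_0).
$$
For $G=u(t)-Pu(t+\tau)-\tau f$ we have $G-F=(2C-B+C^2)u(t+\tau)$, so
\eqref{cond} holds. Thus $w(t)=\cR u(t)$ satisfies
$$
w(t,x_0)\ge Ew\big(t+\tau,x_0+Z_n^\alpha(t,x_0)\big)
+\tau f^\alpha(t,x_0)-6\tau\bar R
$$
for all $\alpha$ and $x_0$. Backward induction in \eqref{scheme} gives
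$$
v_n\le w+\sup|\phi-w(1)|+6\bar R.
$$
Since $|w-v_{2n}|\le r+|\cR u-u|$, this is the required bound.

\emph{Step 3. The upper bound for $v_{2n}-v_n$.}
Take $u$ from (A) with $j=n$, and extend it to $T_{2n}$ by linear
interpolation. For $t\in T_n\setminus\{1\}$ write
$$
u_0=u(t),\qquad u_1=u(t+\tau),\qquad u_*=u(t+\tau/2)=(u_0+u_1)/2.
$$
Freeze at $(\alpha,s,x_0)$, where $s=t$ or $s=t+\tau/2$. Put
$f=f^\alpha(s,x_0)$ and $F=(u_0-Pu_1-\tau f)/2$. By (A), $F$ satisfies
the first condition in \eqref{cond}. Also
\begin{equation}\label{half}
u_0-u_*=u_*-u_1=F+\tfrac12Bu_1+\tfrac12\tau f.
\end{equation}

For the half step starting at $s=t+\tau/2$ we have
$$
G:=u_*-Su_1-\tfrac12\tau f=F+\tfrac12(B-2C)u_1,
$$
and \eqref{cond} holds. For the half step starting at $s=t$,
$$
G:=u_0-Su_*-\tfrac12\tau f=F+\tfrac12(B-2C)u_*-\tfrac12g,
\qquad g:=B(u_*-u_1).
$$
By \eqref{half}, $g=BF+\frac12B^2u_*-\frac12Bg$. By (B) we have
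$\langle|BF|\rangle\le\frac18\langle|F|\rangle$ and
$\langle|Bg|\rangle\le\frac18\langle|g|\rangle$. It follows that
$$
\langle|g|\rangle\le\tfrac14\langle|F|\rangle+\langle|B^2u_*|\rangle,
$$
and \eqref{cond} holds again.

By \eqref{step}, $w=\cR u$ is a supersolution of the scheme with $2n$
steps, up to an error $6\tau\bar R$ per step. Hence
$v_{2n}\le w+\sup|\phi-w(1)|+12\bar R$, and we finish as in Step 2.
\end{proof}

In each of our theorems it suffices to prove the stated bound for
$|v_n-v_{2n}|$ and large $n$. Indeed, the bounds for $n,2n,4n,\dots$
decrease geometrically, and $v_{2^in}\to v$ on $T_n\times\bR^d$. In
Theorem \ref{thm clt} this convergence is Peng's theorem. In the other
two it is the Barles--Souganidis theorem \cite{BS}: the schemes are
monotone, stable, and consistent, we have
$|v_n(t,x)-\phi(x)|\le N\sqrt{1-t}$, and the comparison principle holds
for \eqref{bellman}. Small $n$ are covered by the bound
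$|v_n-\phi|+|v-\phi|\le N$.

From now on $\vartheta\ge0$ is a fixed Schwartz function on $\bR^d$ with
integral one and Fourier transform supported in the unit ball. We write
$\vartheta_\eps=\eps^{-d}\vartheta(\cdot/\eps)$.

\section{Proof of Theorem \ref{thm clt}}\label{sec clt}

Take $L=1$ and $\eps=Mh$. We choose the constant $M$ so large that Lemma
\ref{lem LP} applies and the mass of $\omega_3$, which is at most
$NM^{-q}$, does not exceed $1/16$.

By backward induction, $v_j(t,\cdot)$ satisfies the same H\"older
condition as $\phi$. Hence $u=\vartheta_\eps*v_j$ satisfies (A) with
$r'=0$ and $r=N(h^\beta+h^q)$. Condition (B) holds with $\Phi=\Phi_3$ and
$\omega=\omega_3$ by Lemma \ref{lem LP}. Proposition \ref{prop} gives
$$
|v_n-v_{2n}|\le N\Big(h^\beta+h^q
+\sum_{\ell\in\Sigma}(h/\ell)^q\ell^\beta\Big).
$$
The sum is at most $Nh^\beta$ if $q>\beta$, at most $Nh^q$ if $q<\beta$,
and at most $Nh^\beta\ln n$ if $q=\beta$. \qed

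\section{Shaking the coefficients}\label{sec shake}

Our kernels do not have compact support. We therefore allow shifts of
the coefficients of any size and charge a quadratic penalty for them.

\begin{lemma}\label{lem shake}
Consider either \eqref{fd} or \eqref{sl}, and let $h\le\eps<1$. There is
a function $\tilde v$ on $T_n\times\bR^d$ with Lipschitz constant in $x$
at most $N$, such that $|\tilde v-v_n|\le N\eps$ and
\begin{equation}\label{shaken}
\begin{split}
\tilde v(t,x)\ge{}&E\tilde v\big(t+\tau,x+Z_n^\alpha(t+s,x+y)\big)\\
&+\tau f^\alpha(t+s,x+y)-N_1\tau|y|^2/\eps
\end{split}
\end{equation}
for all $t<1$, $x$, $y$, $\alpha$, and $|s|\le\tau$. The constants $N$
and $N_1$ do not depend on $n$ and $\eps$.
\end{lemma}

\begin{proof}[Proof for the scheme \eqref{sl}]
Let $\tilde v(1,\cdot)=\phi$, and define $\tilde v(t,x)$ as the supremum
of the right-hand side of \eqref{shaken}. Then $\tilde v\ge v_n$.

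Since $\xi^\alpha$ is centered, using the same $\xi^\alpha$ in both steps
gives
\begin{multline*}
E|x+Z_n^\alpha(t+s,x+y)-x'-Z_n^\alpha(t,x')|^2\\
\le(1+N\tau)|x-x'|^2+N\tau(|y|^2+|s|).
\end{multline*}
The corresponding values of $f^\alpha$ differ by at most
$N\eps+N(|x-x'|^2+|y|^2)/\eps$. Backward induction now shows that
$$
\tilde v(t,x)-v_n(t,x')\le Ke^{N(1-t)}\big(\eps+|x-x'|^2/\eps\big),
$$
provided that $N_1$ is large enough to absorb the terms with $|y|^2$.
Taking $x'=x$ we get $\tilde v-v_n\le N\eps$.

If the same $(\alpha,s,y)$ is used at $x$ and $x'$, the expected
distance after one step is at most $(1+N\tau)|x-x'|$. This gives the
Lipschitz bound.
\end{proof}

\begin{proof}[Proof for the scheme \eqref{fd}]
We allow each $f^\alpha$ to be decreased by an arbitrary nonnegative
constant; the estimates below do not depend on these constants. We argue
as if the suprema were attained. In general one uses nearly optimal
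controls and lets their defect tend to zero.

Put $z_k=hl_k$ and $\Delta_kw(x)=w(x+z_k)-2w(x)+w(x-z_k)$. Let $P$ and
$\tilde P$ be frozen, with the same $\alpha$, at points whose time
coordinates differ by at most $\varrho^2$ and whose space coordinates
differ by at most $\varrho$. Since $\sigma_k=\sigma_{-k}$, for any
function $w$
\begin{equation}\label{commut}
|(\tilde P-P)w|\le N\varrho\sum_k
\big[(\sigma_k+\varrho)|\Delta_kw|+h|w(\cdot+z_k)-w|\big],
\end{equation}
where $\sigma_k$ may be taken at either point.

\emph{Step 1. The Lipschitz bound.}
Take any $z$ with $0<|z|\le h$ and put $z_{\pm(m+1)}=\pm z$. Let
$w=v_n(t+\tau,\cdot)$. For $1\le|i|\le m+1$ set
$$
p_i=\frac{w(\cdot+z_i)-w}{|z_i|},\qquad g_i=p_i^-,\qquad
g=(g_i),\qquad W=\sup|g|.
$$
Define $p_i'$ and $g'$ in the same way from $v_n(t,\cdot)$. Observe that
$p_i(x)=g_{-i}(x+z_i)-g_i(x)$ and $|p_i|\le W$. Fix $x$ and put
$\delta_k=|g(x+z_k)-g(x)|$. Adding the formulas for $p_k(x)$ and
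$p_{-k}(x)$, we find that
\begin{equation}\label{second}
|\Delta_kw(x)|\le Nh(\delta_k+\delta_{-k}).
\end{equation}

Let $\alpha$ be optimal at $(t,x)$, and freeze $P,\pi_k,\sigma_k$ there.
Use the same $\alpha$ at $(t,x+z_i)$ and apply \eqref{commut} with
$\varrho=|z_i|$. This gives $p_i'(x)\ge Pp_i(x)-e_i$, where
$$
e_i=N\sum_k\sigma_k|\Delta_kw(x+z_i)|+N\tau(1+W)\le Nh(1+W).
$$
Consequently $|g'(x)|\le|Pg(x)+e|$ with $e=(e_i)$.

For real numbers $a,b\in[-W,W]$ one has $a^-|b-a|\le2W|b^--a^-|$.
Therefore $g_i(x)|\Delta_kp_i(x)|\le2W(\delta_k+\delta_{-k})$. Combining
this with \eqref{second} and the identity
$\Delta_kw(x+z_i)=\Delta_kw(x)+|z_i|\Delta_kp_i(x)$, we get
$$
g(x)\cdot e\le NhW\sum_k\sigma_k\delta_k+N\tau(1+W^2).
$$
Furthermore, at the point $x$,
$$
|Pg-g|\le\sum_k\pi_k\delta_k,\qquad
|Pg|^2\le P|g|^2-\tfrac12\sum_k\pi_k\delta_k^2.
$$
The second inequality holds because the step is zero with probability at
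least $1/2$. Now expand $|Pg+e|^2$, and use
$\sigma_k,\pi_k\le\sqrt{\pi_k}$ and Young's inequality. The result is
\begin{equation}\label{bern}
|g'(x)|^2\le P|g|^2(x)-\tfrac14\sum_k\pi_k\delta_k^2+N\tau(1+W^2).
\end{equation}
By backward induction, $W\le N$ at all times. Since $z$ is arbitrary,
$v_n$ has Lipschitz constant at most $N$.

\emph{Step 2. The case $\eps=h$.}
Define $\tilde v$ as in the proof for \eqref{sl}. It solves a scheme of
the same class, with controls $(\alpha,s,y)$. So Step 1 applies to
$\tilde v$, with constants independent of $N_1$. Let $g$ and $\delta_k$
now refer to $\tilde v$, and set
$$
H=\tilde v+h|g|^2,\qquad U=H-v_n.
$$

Let $(\alpha,s,y)$ be optimal for $\tilde v$ at $(t,x)$. Freeze
$\tilde P,\tilde\pi_k,\tilde\sigma_k$ at $(\alpha,t+s,x+y)$, freeze $P$
at $(\alpha,t,x)$, and put $\varrho=|y|+h$. By \eqref{bern} and
\eqref{scheme},
$$
U(t,x)\le PU+(\tilde P-P)H-\frac h4\sum_k\tilde\pi_k\delta_k^2
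+N\tau\varrho-N_1h|y|^2,
$$
where the right-hand side is evaluated at $(t+\tau,x)$.

By \eqref{second} and the boundedness of $g$, we have
$|\Delta_kH|\le Nh(\delta_k+\delta_{-k})$ at this point. Also
$|H(\cdot+z_k)-H|\le Nh$ and $\delta_k\le N$. Hence \eqref{commut} gives
$$
|(\tilde P-P)H|\le Nh\varrho\sum_k\tilde\sigma_k\delta_k+Nh\varrho^2
\le\frac h4\sum_k\tilde\pi_k\delta_k^2+Nh\varrho^2.
$$
For large $N_1$ it follows that
$\sup U(t,\cdot)\le\sup U(t+\tau,\cdot)+Nh\tau$. As $U(1,\cdot)\le Nh$,
we obtain $0\le\tilde v-v_n\le Nh$.

\emph{Step 3. General $\eps$.}
Perform Step 2 a total of $j=\lceil\eps/h\rceil$ times, each time on the
scheme produced the time before. The final value function $\tilde v$ is
Lipschitz by Step 1, and $0\le\tilde v-v_n\le Njh\le N\eps$. Choosing
the shift $y/j$ in each round produces the total shift $y$ at the cost
$N_1\tau|y|^2/(jh)\le N_1\tau|y|^2/\eps$. This proves \eqref{shaken}.
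\end{proof}

Apply the lemma with $n$ and with $2n$ steps. In \eqref{shaken} take
$y=x_0-x$, and convolve in $x$ with $\vartheta_\eps$. We see that
$u=\vartheta_\eps*\tilde v$ satisfies condition (A) of Proposition
\ref{prop} with
\begin{equation}\label{A}
\beta=1,\qquad L=N,\qquad r'=N/\eps,\qquad r=N\eps.
\end{equation}
Enlarging the last constant, we also have $r'E|Z^\alpha_{2n}|^2\le r$.

\section{Proofs of Theorems \ref{thm fd} and \ref{thm sl}}
\label{sec proofs}

It remains to check (B). In both proofs we first choose a small
$\delta\in(0,1)$ and then a large $M\ge1$. Until they are fixed, the
constants $N$ do not depend on them. All steps are bounded by $Nh$, so
Lemma \ref{lem band}(a) gives
\begin{equation}\label{Bsmall}
|Bg|\le N(h/\eps)\,\zeta*|g|,\qquad g\in\cB.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm fd}]
Take
$$
\eps=M\big(h^{1/(2-\gamma)}+h\sqrt{\ln n}\,\big),
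$$
with $n$ so large that $\eps<1$. Then $h\le h\eps^{\gamma-1}\le\eps/M$.
Freeze the coefficients and write $B=B^\sigma+B^b$, where
$$
B^\sigma u=\sum_k\sigma_k^2\,[u(\cdot+hl_k)-u],\qquad
B^bu=h\sum_kb_k\,[u(\cdot+hl_k)-u].
$$
Split $C$ in the same way, with $h'$ in place of $h$. Let $u\in\cU$ and
$T\in\{P,S\}$.

Apply Lemma \ref{lem LP} with $q=2$ and $p_k=2\sigma_k^2$, where $\xi_k$
takes the values $\pm l_k$ with equal probabilities, $k=1,\dots,m$. It
gives
\begin{equation}\label{diffpart}
\cE_{B^\sigma,C^\sigma}(u)\le J_T\Phi_3(u)+N\tau h^2.
\end{equation}

For the terms containing the drift, put
$$
X_k=\zeta*|D^2u\,l_k|\le N/\eps,\qquad X^2=\sum_k\sigma_k^2X_k^2.
$$
In \eqref{gap1} keep only the outcomes in which one of $Z,Z'$ is zero.
This shows that $\eps\tau X^2\le16J_T\Phi_1(u)$.

The first-order terms in $(B^b-2C^b)u$ cancel. By Taylor's formula and
Lemma \ref{lem band}(a),
$$
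|(B^b-2C^b)u|\le N\tau h\sum_kb_kX_k
\le N\tau h\eps^{\gamma-1}\sum_k(\sigma_kX_k)^\gamma,
$$
$$
|B^bB^\sigma u|\le N\tau h\sum_k\sigma_k^2X_k,\qquad
|(B^b)^2u|\le N\tau h.
$$
The last two bounds also hold with $C$ in place of $B$. Each of these
quantities is at most $NM^{-1}\tau\eps(1+X^2)$. Together with
\eqref{diffpart}, this yields
$$
\cE_{B,C}(u)\le J_T(\Phi_3+\delta\Phi_1)(u)+N\tau\eps
$$
as soon as $M\ge N/\delta$.

Set $\Phi=\Phi_3+\delta\Phi_1$ and
$\omega=\omega_3+N(\delta+M^{-1})\zeta$. The mass of $\omega$ is at most
$N(\delta+M^{-1})$, and we fix $\delta$ and $M$ so that it is at most
$1/16$. In view of \eqref{Bsmall}, condition (B) holds. By
\eqref{omega3} with $q=2$,
$$
\int|y|^2\,\omega(dy)\le Nh^2\ln n+N\eps^2\le N\eps^2,
$$
and therefore $\int|y|\,\omega(dy)\le N\eps$. Proposition \ref{prop} and
\eqref{A} give $|v_n-v_{2n}|\le N\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sl}]
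Let $q=2$ if the third moments vanish, and $q=1$ otherwise. Take
$$
\eps=Mh^{2q/(2q+1)}=Mn^{-q/(2q+1)}<1,\qquad \theta=h/\eps.
$$
Then $h\le\eps/M$ and $\theta^{2q}\le\eps/M$. Freeze the coefficients,
put $\eta=\sigma\xi$, and let $\eta',\eta''$ be independent copies of
$\eta$. For $u\in\cU$ set
$$
X^2=E\,\zeta*|D^2u\,\eta|^2,\qquad
Y=E\,\zeta*\big(|D^3u[\eta,\eta,\eta]|+|D^3u[\eta,\eta'',\eta'']|\big).
$$

For $T=P$ and $T=S$, the difference $Z-Z'$ equals $h(\eta-\eta')$ and
$h'(\eta-\eta')$, respectively. If $e=\eta$ or $e=\eta''$, then
$D^3u[\eta,e,e]$ is the average of $D^3u[\eta-\eta',e,e]$ over $\eta'$.
Hence Lemma \ref{lem local} gives
\begin{equation}\label{XY}
\eps\tau X^2\le8J_T\Phi_1(u),\qquad
(\eps hY)^2\le N(1+X^2)\,J_T\Phi_2(u).
\end{equation}

Let $1+B^\sigma$ and $1+C^\sigma$ have steps $h\eta$ and $h'\eta$. We have
$$
B^\sigma u=\frac\tau2ED^2u[\eta,\eta]
+\frac{h^3}2E\int_0^1(1-s)^2D^3u(\cdot+sh\eta)[\eta,\eta,\eta]\,ds,
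$$
and similarly for $C^\sigma$. The second-order terms cancel in
$B^\sigma-2C^\sigma$. If $q=2$, we may also subtract
$D^3u[\eta,\eta,\eta]$ under the integral, since its expectation is zero.
By Lemma \ref{lem band}(a),
$$
|(B^\sigma-2C^\sigma)u|\le Nh^3\theta^{q-1}Y.
$$
Next, $(B^\sigma)^2u$ equals
$$
\tau^2E\int_0^1\!\!\int_0^1(1-s)(1-s')
D^4u(\cdot+sh\eta+s'h\eta'')[\eta,\eta,\eta'',\eta'']\,ds\,ds'.
$$
Lemma \ref{lem band}(a), applied to $D^3u[\eta,\eta'',\eta'']$, bounds
this by $Nh^3\theta Y$. The same is true of $(C^\sigma)^2u$.

We turn to the drift. The operator $B^b=B-B^\sigma$ is given by
$$
B^bg=(1+B^\sigma)\big[g(\cdot+\tau b)-g\big].
$$
By Lemma \ref{lem band}(a) and $\zeta*\zeta\le N\zeta$, both
$|DB^\sigma u|$ and $\zeta*|DB^\sigma u|$ are at most $NhX$. Also
$\tau|D^2u|\le Nh$. It follows that
$$
|B^bu-\tau b\cdot Du|+|B^bB^\sigma u|+|(B^b)^2u|\le N\tau h(1+X).
$$
The same holds for $C^b=C-C^\sigma$, with $\tau b/2$ in place of
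$\tau b$.

Collecting these bounds, and then using \eqref{XY} and Young's
inequality, we obtain
\begin{align*}
\cE_{B,C}(u)&\le Nh\theta^q\,(\eps hY)+N\tau h(1+X^2)\\
&\le\delta J_T\Phi_2(u)+N\delta^{-1}\tau(\theta^{2q}+h)(1+X^2)\\
&\le\delta J_T\Phi_2(u)+\delta J_T\Phi_1(u)+\tau\eps,
\end{align*}
where the last line requires $M\ge N/\delta^2$. For small $\delta$ and
large $M$, condition (B) thus holds with $\Phi=\delta(\Phi_1+\Phi_2)$ and
$\omega=N(\delta+M^{-1})\zeta$. Proposition \ref{prop} and \eqref{A} give
$|v_n-v_{2n}|\le N\eps$, which is of order $n^{-1/3}$ for $q=1$ and
$n^{-2/5}$ for $q=2$.
\end{proof}

\section{Sharpness of the rates}\label{sec sharp}

The exponent in Theorem \ref{thm fd} cannot be increased, even for a
fixed linear equation. Take $d=2$, $m=1$, $l_1=(1,0)$, $f=0$, $b_{-1}=0$,
and a single control. The quantity $y=\min(|x_2|,1/4)$ is constant along
the motion.

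For $0<\gamma<1$, let $\sigma_1=y^{1/\gamma}$, $b_1=y$, and
$\phi=\min(|x_1-y|,1)$. Start at time $0$ from $x=(0,\eps^\gamma)$, where
$\eps=h^{1/(2-\gamma)}$. For the diffusion, the final value of $x_1-y$ is
normal with mean zero and variance $2\eps^2$. For the chain, it is a sum
of $n$ independent centered terms of size $O(h)=o(\eps)$, with total
variance
$$
2\eps^2+h\eps^\gamma-h^2\eps^{2\gamma}=(3+o(1))\eps^2.
$$
By the Lindeberg theorem and uniform integrability,
$$
\eps^{-1}(v_n-v)(0,x)\to(\sqrt3-\sqrt2)\sqrt{2/\pi}.
$$
For $\gamma=0$, the same computation with $\sigma_1=0$, $b_1=1$,
$\phi=\min(|x_1-1|,1)$, and $x=0$ gives an error equivalent to
$\sqrt{2h/\pi}$.

For $\gamma=1$, let $\sigma_1=y$, $b_1=0$, $\phi=\min(|x_1|,1)$, and
$x=(0,h/4)$. The expected number of jumps is $1/8$, so $v_n(0,x)\le h/8$.
On the other hand, $v(0,x)/h\to1/(2\sqrt\pi)>1/8$.

In Theorem \ref{thm clt} with $q>\beta$, the rate $n^{-\beta/2}$ is
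optimal. Indeed, for the single symmetric variable $\xi=\pm1$ and
$\phi(x)=\operatorname{dist}(x,h\mathbb Z)^\beta$, we have $v_n(0,0)=0$,
while $v(0,0)$ is a positive constant times $h^\beta$.

Finally, a bound on fourth moments cannot replace boundedness in Theorem
\ref{thm sl}. Let $\xi=\pm n^{1/4}$ with probability $1/(100n)$ each, let
$\xi=0$ otherwise, and let $\phi=\min(|x|,1)$. Then $E\xi^4=1/50$ and
$n^{1/4}v_n(0,0)\le1/50$, whereas $n^{1/4}v(0,0)\to1/(5\sqrt\pi)$. So
Theorem 4.1 of \cite{Kr20} is sharp as an estimate in terms of the fourth
moment. The example conjectured at the end of \cite{Kr20} uses symmetric
variables bounded by $1$. By Theorem \ref{thm sl}, whose constant does
not depend on $\Theta$ or on $\sup|\phi|$, no example of that kind has an
error of order $n^{-1/4}$, in any dimension.

\emph{Open questions.} We do not know whether the exponents $1/3$ and
$2/5$ in Theorem \ref{thm sl} are optimal. Nor do we know whether the
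factor $\sqrt{\ln n}$ in Theorem \ref{thm fd} is needed when $\gamma=1$.
For the scheme without drift and running cost and with constant
coefficients, Theorem \ref{thm clt} shows that it is not.

\end{document}
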